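\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\ent}{\mathbf{Ent}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}

\title{A short proof of the $\Phi$-entropy inequalities and asymmetric covariance estimates for convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nguyen's $\Phi$-entropy inequality for the convex measures $\vphi^{-\beta}dx$, for the larger class of functions $\Phi$ found by Gentil and Zugmeyer. The computation of the second derivative of the entropy, on which the earlier proofs rest, is replaced by two pointwise identities for one vector field and one application of the divergence theorem. The same identities give Nguyen's asymmetric covariance estimates.
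\end{abstract}

\section{Introduction}

Fix a $C^2$ function $\vphi:\R^n\to(0,\infty)$ with positive definite Hessian and a number $\beta$ for which $\vphi^{-\beta}$ is integrable. We write $\mu$ for the probability measure with density proportional to $\vphi^{-\beta}$. If $\Phi$ is convex on an interval $I$, and $f:\R^n\to I$ is such that $f,\Phi(f)\in L^1(\mu)$, the $\Phi$-entropy of $f$ is
\[
\ent^\Phi_\mu(f)=\int\Phi(f)\,d\mu-\Phi\Big(\int f\,d\mu\Big).
\]
Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}[Nguyen \cite{N}; Gentil and Zugmeyer \cite{GZ}]\label{thm:ent}
Let $\beta>n+1$ and suppose that $D^2\vphi\ge c\,\mathbf I_n$ with $c>0$. Let $\Phi\in C^4(I)$ be a convex function satisfying
\begin{equation}\label{eq:cond}
\Phi^{(4)}\Phi''\ge K\,(\Phi^{(3)})^2,\qquad K=2+\frac{9}{8(\beta-n-1)}-\frac1{8(\beta-1)}.
\end{equation}
Then every smooth $f:\R^n\to I$ with $f,\Phi(f)\in L^1(\mu)$ satisfies
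\begin{equation}\label{eq:ent}
\ent^\Phi_\mu(f)\le\frac1{2c(\beta-1)}\int\Phi''(f)|\na f|^2\vphi\,d\mu .
\end{equation}
\end{theorem}

Nguyen \cite[Theorem 1.1]{N} proved \eqref{eq:ent} with $K$ replaced by
\[
\frac{(4\beta-5)^2+n-1}{8(\beta-1)(\beta-n-1)}=K+\frac{2(n-1)}{\beta-n-1}\ \ge\ K,
\]
so Theorem \ref{thm:ent} contains his result. The constant $K$ is that of Gentil and Zugmeyer \cite[Theorem 3.4]{GZ}, who also treat Riemannian manifolds. The corresponding inequality for uniformly log-concave measures holds with $2$ in place of $K$; see \cite{BE,Ch,BG}. For the variance we also refer to \cite{N14,H}.

For $1<p<2$, the function $\Phi(t)=t^{2/p}$ satisfies \eqref{eq:cond} exactly when $\frac{3p-2}{2p-2}\ge K$, and for $p=1$ it always does. Applying \eqref{eq:ent} to $f^p$ gives the Beckner type inequalities of \cite{N,GZ}.

\begin{corollary}
Let $\vphi$ and $\beta$ be as in Theorem \ref{thm:ent}, and let $1\le p\le1+\frac1{2K-3}$. Then, for positive smooth $f\in L^2(\mu)$,
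\[
\int f^2d\mu-\Big(\int f^pd\mu\Big)^{2/p}\le\frac{2-p}{c(\beta-1)}\int|\na f|^2\vphi\,d\mu .
\]
\end{corollary}

The constant is optimal for the Cauchy measures, $\vphi=1+|x|^2$. For these particular measures Bakry, Gentil and Scheffer \cite{BGS} showed, using harmonic extensions, that $K$ can be lowered to $2+\frac1{\beta-n-1}$. We do not recover that refinement.

Our argument also covers the second theorem of \cite{N}, which extends an estimate of Carlen, Cordero-Erausquin and Lieb \cite{CCL} for log-concave measures. Write $\cov_\mu(g,h)=\int gh\,d\mu-\int g\,d\mu\int h\,d\mu$. For $\beta\ge n+1$, set $p_{\beta,1}=\infty$, and for $n\ge2$ let $p_{\beta,n}\ge2$ be the larger root of
\begin{equation}\label{eq:root}
(n-1)p^2=4(\beta-2)(\beta-n)(p-1).
\end{equation}

\begin{theorem}[Nguyen \cite{N}]\label{thm:cov}
Let $\beta\ge n+1$, $2\le p\le p_{\beta,n}$ and $q=p/(p-1)$. Put $A=D^2\vphi$ and let $\lambda$ be its least eigenvalue. For locally Lipschitz $g,h\in L^2(\mu)$,
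\begin{equation}\label{eq:cov}
|\cov_\mu(g,h)|\le\frac1{\beta-1}\Big(\int|A^{-\frac1p}\na g|^q\vphi\,d\mu\Big)^{\frac1q}\Big(\int\lambda^{2-p}|A^{-\frac1p}\na h|^p\vphi\,d\mu\Big)^{\frac1p}.
\end{equation}
When $n=1$ and $p=\infty$, the last factor means $\|h'/\vphi''\|_\infty$.
\end{theorem}

Let us describe the method and compare it with the earlier ones. Like \cite{N} and \cite{GZ}, we follow Bakry and \'Emery \cite{BE} and show that the right side of \eqref{eq:ent} decays exponentially along the semigroup generated by
\[
Lu=\vphi\,\Delta u-(\beta-1)\la\na\vphi,\na u\ra .
\]
The difficulty is that its time derivative contains several terms in $\na\vphi$, which have no sign. In \cite{N} this derivative is handled by five integrations by parts and a diagonalization of the Hessian, and Theorem \ref{thm:cov} needs a separate computation. The proof in \cite{GZ} starts from a formula of \cite{BG} for the second derivative of the entropy and from the formula for $\Gamma_2$ under a conformal change of metric. It then removes the derivatives of $\vphi$ by a series of integrations by parts, which are displayed for the variance only.

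Our observation is that there is no need to expand these terms. By the product rule they add up to $-\la\na\vphi,X\ra$ for a single vector field $X$, and what is left is bounded by $\frac{\vphi}{\beta-2}\dv X$. The sum of these two expressions is an exact divergence for the relevant weight. This step does not depend on $\Phi$ and serves for both theorems. It uses no $\Gamma_2$ calculus and no prior Poincar\'e inequality. We carry it out on balls with Neumann boundary conditions, a standard device (see for instance \cite{DNS}), so that no decay at infinity has to be justified. The only outside input is the classical theory of the Neumann problem with smooth coefficients.

Section \ref{sec:ent} contains the divergence argument and the proof of Theorem \ref{thm:ent}. Section \ref{sec:cov}, which is not needed for Theorem \ref{thm:ent}, contains the proof of Theorem \ref{thm:cov}.

\section{Proof of Theorem \ref{thm:ent}}\label{sec:ent}

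Put $N=\beta-1$ and assume $N>1$. Let $\Omega$ be an open ball centred at the origin, and let $\mu_\Omega$ be the normalized restriction of $\mu$ to $\Omega$. Suppose for now that $\vphi$ is $C^\infty$. We call $u\in C^\infty(\overline\Omega)$ a \emph{Neumann function} if $\la\na u,x\ra=0$ on $\pa\Omega$. Since $Lu=\vphi^{\beta}\dv(\vphi^{-N}\na u)$, such a function satisfies
\begin{equation}\label{eq:green}
\int w\,Lu\,d\mu_\Omega=-\int\la\na w,\na u\ra\vphi\,d\mu_\Omega,\qquad w\in C^1(\overline\Omega).
\end{equation}

Let $E(r,v)=\theta(r)|v|^p$ on $I\times\R^n$, where $\theta\ge0$ is $C^2$ and $p\ge2$. Given a smooth function $u$ with values in $I$, put $e=E(u,\na u)$. All derivatives of $E$ below are evaluated at $(u,\na u)$. Define
\[
E'[w]=E_rw+\la E_v,\na w\ra,\qquad
\cE=\dv E_v-E_r,\qquad
B=\sum_{i=1}^nD^2E(\zeta_i,\zeta_i),
\]
where $\zeta_i=(\pa_iu,\na\pa_iu)$. Thus $E'[w]$ is the variation of $e$ when $u$ is varied in the direction $w$. The chain rule and the product rule give
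\begin{equation}\label{eq:rules}
\pa_ie=E'[\pa_iu],\qquad\Delta e=E'[\Delta u]+B,\qquad\dv(wE_v)=E'[w]+w\,\cE .
\end{equation}

\begin{lemma}\label{lem:div}
If $u$ is a Neumann function and $\cE\,\Delta u\le NB$ in $\Omega$, then
\[
\int E'[Lu]\,\vphi\,d\mu_\Omega\le-N\int\la D^2\vphi\,\na u,E_v\ra\vphi\,d\mu_\Omega .
\]
\end{lemma}

\begin{proof}
Consider the $C^1$ vector field
\[
X=N\na e-(\Delta u)E_v .
\]
Apply the rule $E'[\psi w]=\psi E'[w]+w\la E_v,\na\psi\ra$ to each term of $Lu=\vphi\Delta u-N\sum_i\pa_i\vphi\,\pa_iu$. With the first formula in \eqref{eq:rules}, this gives
\begin{equation}\label{eq:one}
E'[Lu]+N\la D^2\vphi\,\na u,E_v\ra=\vphi\,E'[\Delta u]-\la\na\vphi,X\ra .
\end{equation}
The other two formulas in \eqref{eq:rules} give
\begin{equation}\label{eq:two}
\dv X=(N-1)E'[\Delta u]+(NB-\cE\,\Delta u).
\end{equation}
The last bracket is nonnegative, so the right side of \eqref{eq:one} is at most
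\[
\frac{\vphi\dv X}{N-1}-\la\na\vphi,X\ra=\frac{\vphi^{N}}{N-1}\dv\big(\vphi^{1-N}X\big).
\]
Now $\vphi\,d\mu_\Omega$ is a positive multiple of $\vphi^{-N}dx$. By the divergence theorem, it is therefore enough to check that $\la X,x\ra\le0$ on $\pa\Omega$.

There $\na u$ is tangent to the sphere, and $E_v=\kappa\na u$ with $\kappa\ge0$. Differentiating $\la\na u,x\ra=0$ in the direction $\na u$ gives $\la D^2u\,\na u,x\ra=-|\na u|^2$. Hence
\[
\la X,x\ra=N\la\na e,x\ra=N\kappa\la D^2u\,\na u,x\ra=-N\kappa|\na u|^2\le0.\qedhere
\]
\end{proof}

For the entropy, the hypothesis of Lemma \ref{lem:div} comes from completing a square. As in \cite{BG,GZ}, the useful matrix is the Hessian of $\Phi'(u)$, divided by $\Phi''(u)$.

\begin{lemma}\label{lem:square}
Let $\beta>n+1$, let $\Phi$ be as in Theorem \ref{thm:ent}, and take $\theta=\Phi''$ and $p=2$. Then $\cE\,\Delta u\le NB$ for every smooth $u:\Omega\to I$.
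\end{lemma}

\begin{proof}
With $v=\na u$ and $H=D^2u$, the definitions read
\[
B=2\theta\|H\|_{HS}^2+4\theta'\la Hv,v\ra+\theta''|v|^4,\qquad\cE=2\theta\Delta u+\theta'|v|^2 .
\]
At a point where $\theta(u)=0$, condition \eqref{eq:cond} forces $\theta'(u)=0$, so $\cE=0$. Also $B=|v|^2\Delta(\theta\circ u)\ge0$ there, since $\theta\circ u$ has a minimum.

At any other point, set $M=H+\frac{\theta'}\theta\,v\otimes v$, $y=\tr M$ and $z=\frac{\theta'}\theta|v|^2$. Using $\|M\|_{HS}^2\ge y^2/n$ and \eqref{eq:cond}, we get
\[
\frac B\theta=2\|M\|_{HS}^2+\frac{\theta''}\theta|v|^4-2z^2\ge\frac{2y^2}n+(K-2)z^2 .
\]
On the other hand, the Cauchy--Schwarz inequality with weights $n$ and $N-n$ gives
\[
\frac{\cE\,\Delta u}\theta=(2y-z)(y-z)=2\Big(y-\frac{3z}4\Big)^2-\frac{z^2}8
\le N\Big(\frac{2y^2}n+\frac{9z^2}{8(N-n)}\Big)-\frac{z^2}8 .
\]
By the definition of $K$, the last expression equals $N\big(2y^2/n+(K-2)z^2\big)$.
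\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Let $u_t$ solve $\pa_tu_t=Lu_t$ in $\Omega$, with Neumann boundary condition and $u_0=f$. The operator $L$ has smooth coefficients on $\overline\Omega$ and is uniformly elliptic. Its Neumann realization is self-adjoint in $L^2(\mu_\Omega)$, with form domain $H^1(\Omega)$ and kernel the constants. Elliptic regularity, the maximum principle and the spectral theorem give the following classical facts (see for example \cite[Chapters 5 and 6]{T}). The solution is smooth on $(0,\infty)\times\overline\Omega$ and takes its values in the compact interval $f(\overline\Omega)$. It tends to $f$ in $H^1(\Omega)$ as $t\to0$, and to $\int f\,d\mu_\Omega$ in $L^2$ as $t\to\infty$.

Take $E(r,v)=\Phi''(r)|v|^2$. The function
\[
J(t)=\int\Phi''(u_t)|\na u_t|^2\vphi\,d\mu_\Omega
\]
is then continuous on $[0,\infty)$, and $\frac d{dt}\int\Phi(u_t)\,d\mu_\Omega=-J(t)$ for $t>0$ by \eqref{eq:green}. Lemmas \ref{lem:div} and \ref{lem:square} give, for $t>0$,
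\[
J'(t)=\int E'[Lu_t]\,\vphi\,d\mu_\Omega\le-2N\int\Phi''(u_t)\la D^2\vphi\,\na u_t,\na u_t\ra\vphi\,d\mu_\Omega\le-2cNJ(t).
\]
Therefore
\[
\ent^\Phi_{\mu_\Omega}(f)=\int_0^\infty J(t)\,dt\le\frac{J(0)}{2cN},
\]
which is \eqref{eq:ent} for $\mu_\Omega$.

If $\vphi$ is only $C^2$, apply this inequality to its mollifications. They are positive, their Hessians are at least $c\,\mathbf I_n$, and they converge to $\vphi$ uniformly on $\overline\Omega$. Finally, let $\Omega$ increase to $\R^n$, using dominated convergence on the left and monotone convergence on the right.
\end{proof}

\section{Proof of Theorem \ref{thm:cov}}\label{sec:cov}

We now use Lemma \ref{lem:div} with $E(r,v)=|v|^p$. The reduction to a Poisson equation and the concluding H\"older estimates are those of \cite{CCL,N}.

\begin{proof}[Proof of Theorem \ref{thm:cov}]
It suffices to prove \eqref{eq:cov} for $\mu_\Omega$ and then let $\Omega$ increase to $\R^n$. On a fixed ball, the cases $\beta=2$ and $p=\infty$, which occur only for $n=1$, follow by taking limits. So let $\beta>2$ and $p<\infty$. We may also assume that $\vphi,g,h$ are smooth. Indeed, the mollifications of $\vphi$ converge in $C^2(\overline\Omega)$, while those of $g$ and $h$ converge uniformly, with bounded gradients that converge almost everywhere.

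By the Fredholm alternative and elliptic regularity, there is a Neumann function $u$ with $Lu=h-\int h\,d\mu_\Omega$. We check the hypothesis of Lemma \ref{lem:div}. At a given point write $\na u=|\na u|\xi$ with $|\xi|=1$, and put $H=D^2u$, $a=\la H\xi,\xi\ra$ and $b=\Delta u-a$. Then
\[
B=p|\na u|^{p-2}\big(\|H\|_{HS}^2+(p-2)|H\xi|^2\big),\qquad\cE=p|\na u|^{p-2}\big((p-1)a+b\big).
\]
If $n=1$, then $b=0$ and $\cE\,\Delta u=B\le NB$. If $n\ge2$, then $|H\xi|^2\ge a^2$ and $\|H\|_{HS}^2\ge a^2+b^2/(n-1)$, so that
\[
NB-\cE\,\Delta u\ge p|\na u|^{p-2}\Big((\beta-2)(p-1)a^2-p\,ab+\frac{\beta-n}{n-1}\,b^2\Big).
\]
This quadratic form is nonnegative when $p$ lies between the roots of \eqref{eq:root}. That is the case for $2\le p\le p_{\beta,n}$, because $(\beta-2)(\beta-n)\ge n-1$.

Since $E'[Lu]=p|\na u|^{p-2}\la\na u,\na h\ra$, Lemma \ref{lem:div} gives
\[
N\int|\na u|^{p-2}\la A\na u,\na u\ra\vphi\,d\mu_\Omega\le-\int|\na u|^{p-2}\la\na u,\na h\ra\vphi\,d\mu_\Omega .
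\]
Put $U=|A^{1/p}\na u|$. Jensen's inequality in an eigenbasis of $A$ shows that $U^p\le|\na u|^{p-2}\la A\na u,\na u\ra$. Also $|\na u|\le\lambda^{-1/p}U$ and $|\la\na u,\na h\ra|\le U|A^{-1/p}\na h|$. Hence, with norms taken for the measure $\vphi\,d\mu_\Omega$,
\[
N\|U\|_p^p\le\int U^{p-1}\lambda^{\frac{2-p}p}|A^{-\frac1p}\na h|\,\vphi\,d\mu_\Omega\le\|U\|_p^{p-1}\,\big\|\lambda^{\frac{2-p}p}A^{-\frac1p}\na h\big\|_p .
\]
Finally, by \eqref{eq:green} and H\"older's inequality,
\[
|\cov_{\mu_\Omega}(g,h)|=\Big|\int\la\na g,\na u\ra\vphi\,d\mu_\Omega\Big|\le\big\|A^{-\frac1p}\na g\big\|_q\,\|U\|_p .
\]
The last two estimates together give \eqref{eq:cov} for $\mu_\Omega$.
\end{proof}

\end{document}
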